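\documentclass{amsart}
\usepackage{amsmath,amssymb,booktabs,fullpage}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathcal R}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\begin{document}

\title{The Strong Slope inequality for iterated Whitehead doubles, cables and connected sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

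\begin{abstract}
The Strong Slope Conjecture predicts that the quadratic and linear terms in the degree of the colored Jones polynomial are the boundary slope and the normalized Euler characteristic of an essential surface. The known results on its behavior under satellite operations need hypotheses that prevent cancellation in a state sum. We prove a stationary phase theorem for the degree of a state sum which allows arbitrary cancellation. The quadratic term always comes from a critical point of a piecewise linear system, and the linear term is bounded above by an exponent attached to such a point.

We apply this to all knots built from torus knots and twist knots by cablings, connected sums and Whitehead doublings, with either clasp and any twisting. Every such knot satisfies the Slope Conjecture. Moreover, on every residue class of colors, the linear term is at most the normalized Euler characteristic of an essential surface with the right slope.
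\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a knot $K\subset S^3$, let $J_K(n)\in\Z[q^{\pm1/2}]$ be its $n$th colored Jones polynomial. We normalize it so that the unknot has the value $[n]=(q^{n/2}-q^{-n/2})/(q^{1/2}-q^{-1/2})$ and the positive trefoil has $J_K(2)/[2]=q+q^3-q^4$. We extend it to all integers by $J_K(-n)=-J_K(n)$. By \cite{GL,Gqqp} there are periodic rational functions $a,b,c$ such that the maximum degree is
\[
d_+[J_K(n)]=a(n)n^2+b(n)n+c(n)\qquad(n\gg0).
\]
The numbers $4a(n)$ are the \emph{Jones slopes} of $K$.

An \emph{essential surface} is orientable, incompressible and boundary-incompressible, and has no spherical or boundary-parallel components. It need not be connected. Suppose that an essential surface $F$ in the exterior $E(K)$ has boundary slope $s\in\Q$. Its \emph{number of sheets} $\sharp F$ is the minimal number of points in which $\partial F$ meets a meridian. We write
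\[
x(F)=\chi(F)/\sharp F.
\]

\begin{conjecture}[\textbf{Slope Conjecture} \cite{G}]
Every Jones slope of a knot is a boundary slope.
\end{conjecture}

\begin{conjecture}[\textbf{Strong Slope Conjecture} \cite{KT}]
For every Jones slope $s$ there are an integer $n$ with $4a(n)=s$ and an essential surface $F$ of slope $s$ with $2b(n)=x(F)$.
\end{conjecture}

The function $b(n)$ need not be constant; for $8_{20}$ it has period three. We therefore study the following statement, which concerns all residue classes at once and contains the Slope Conjecture.

\begin{definition}
A knot satisfies the \emph{Strong Slope inequality} if for every $n$ there is an essential surface $F$ of slope $4a(n)$ with $2b(n)\le x(F)$.
\end{definition}

The two conjectures have been studied for cables \cite{KT}, for graph knots and connected sums \cite{MT,BMTsum}, for twisted generalized Whitehead doubles \cite{BMTW}, and for Mazur doubles \cite{BMTM}. In each case one writes the colored Jones polynomial of the satellite as a sum and shows that its terms of highest degree do not cancel. This requires assumptions on the companion, such as a degree of period at most two, a sign for $b(n)$, or a condition on the signs of leading coefficients. It also limits which operations can be iterated. For example, the Whitehead doublings in the iteration result of \cite{BMTM} are untwisted and have a prescribed sign of clasp. Cancellation does occur in such sums \cite{LV}.

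\subsection{Main Results}

Our results place no restriction on the parameters of the operations or on their order.

\begin{theorem}\label{main}
Let $K$ be obtained from nontrivial torus knots and twist knots by a finite sequence of cablings, connected sums, and Whitehead doublings with either clasp and any number of twists. Then $K$ and its mirror image satisfy the Slope Conjecture and the Strong Slope inequality.
\end{theorem}

The statement for the mirror image is the corresponding statement for the minimum degree of $J_K(n)$.

When the top terms of a satellite formula cancel, the answer depends on lower terms of the companion's polynomials. So we carry a property of recurrences through the induction, in place of a property of degrees. Put $\kk=\bigcup_D\Q(q^{1/D})$. For $s\in\Q$ define operators on sequences by
\[
(B_sF)(n)=q^{-s(2n+1)/4}F(n+1),\qquad (XF)(n)=q^{-n}F(n).
\]
An \emph{$s$--recurrence} for $F$ is an identity
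\begin{equation}\label{srec}
\pi(B_s)F=\sum_jX^{\delta_j}\pi_j(B_s)F.
\end{equation}
Here the sum is finite, the $\delta_j$ are positive rational numbers, and $\pi\ne0$ and the $\pi_j$ are Laurent polynomials over $\kk$. We call $\pi$ the \emph{leading polynomial}. A nonzero Laurent polynomial has \emph{exponents at most $\beta$} if each of its nonzero roots has the form $\zeta q^b$, with $\zeta$ a root of unity, $b\in\Q$ and $b\le\beta$. We allow $\beta=-\infty$, which means that the polynomial is a monomial.

\begin{definition}[\textbf{Recurrence Condition}]
A nontrivial knot $K$ satisfies the \emph{Recurrence Condition} if, for every $s\in\Q$, the sequence $J_K$ has an $s$--recurrence whose leading polynomial either is a monomial or has exponents at most $x(F)/2$ for some essential surface $F$ of slope $s$.
\end{definition}

Any one recurrence gives a monomial leading polynomial for all but finitely many $s$, so only finitely many slopes need to be examined.

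\begin{theorem}\label{closure}
\begin{enumerate}
\item The Recurrence Condition implies the Strong Slope inequality.
\item The Recurrence Condition is preserved by mirror images, connected sums, all cablings, and all twisted Whitehead doublings.
\item Nontrivial torus knots and twist knots satisfy the Recurrence Condition.
\end{enumerate}
\end{theorem}

Theorem~\ref{main} follows at once.

\subsection{Stationary phase for degrees}

The main tool is Theorem~\ref{phase}, which is not specific to knots. It applies to a finite sum, in any number of variables, of a quadratic power of $q$ times a product of sequences with known recurrences. It produces an $s$--recurrence for the sum whose exponents are bounded by explicit numbers attached to the \emph{critical points} of slope $s$. Thus maximizing the degree of the summand is replaced by listing all of its critical points. For the three satellite operations above, every critical point that is needed corresponds to an essential surface.

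The relation between Jones slopes and Newton polygons of recurrences is due to Garoufalidis \cite{Gqqp,Gtrop}. The idea of lowering an element in several directions at once by a product of commuting polynomials is taken from Sabbah's work on Bernstein--Sato polynomials of several functions \cite{Sab}. The finiteness argument in Claim~\ref{finite} is Serre's vanishing argument, for a skew polynomial ring; compare \cite{AZ}. The surfaces are assembled as in \cite{KT,BMTW,BMTM}.

\subsection{What is not proved}

We obtain only one of the two inequalities in the Strong Slope Conjecture. We have not verified the Recurrence Condition for all adequate knots, and we have not treated the Mazur pattern or generalized clasps. Hence Theorem~\ref{main} does not contain the results of \cite{BMTW,BMTM}. We also do not settle the question of \cite{BMTM} whether $a(n)$ can be negative.

\begin{question}
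Does every nontrivial knot satisfy the Recurrence Condition?
\end{question}

\section{Recurrences and the degree}

\subsection{Operators and initial forms}

For $c=(u,p)\in\Z^m\times\Q^m$, define an operator on functions of $k\in\Z^m$ by
\[
(e^cF)(k)=q^{-p\cdot(k+u/2)}F(k+u).
\]
Put $\langle(u,p),(u',p')\rangle=p\cdot u'-p'\cdot u$. Then
\begin{equation}\label{commute}
e^ce^{c'}=q^{\langle c,c'\rangle/2}e^{c+c'}.
\end{equation}

Let $m=1$. A \emph{recurrence} for $F$ is a nonzero finite sum $\sum a_he^h$ that annihilates $F$ on all of $\Z$. For $c\in\R^2$, its \emph{$c$--initial form} is the sum of the terms for which $\langle c,h\rangle$ is largest. We have $B_s=e^{(1,s/2)}$ and $X=e^{(0,1)}$, and $e^{(u,p)}$ is a scalar multiple of $X^{p-su/2}B_s^u$. So an $s$--recurrence is the same as a recurrence whose $(1,s/2)$--initial form is $\pi(B_s)$.

\begin{lemma}\label{symmetry}
Let $K$ be a knot.
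\begin{enumerate}
\item An operator $\sum a_he^h$ over $\kk$ that annihilates $J_K$ at all large integers annihilates it everywhere.
\item If $\sum a_he^h$ annihilates $J_K$, then so does $\sum a_he^{-h}$.
\item If $K$ satisfies the Recurrence Condition, then so does its mirror image.
\end{enumerate}
\end{lemma}

\begin{proof}
Expand in powers of $\log q$. Each coefficient of $J_K(n)$ is an odd polynomial in $n$ \cite{MM}. Each coefficient of $\sum a_he^hJ_K$ is therefore a polynomial in $n$, which gives (1). Statement (2) follows from $J_K(-n)=-J_K(n)$.

For (3), apply (2) to an $s$--recurrence and then replace $q$ by $q^{-1}$. This fixes $X$ and sends $B_s$ to $B_{-s}^{-1}$. The result is a $(-s)$--recurrence for the mirror image, and a root $\zeta q^b$ of the old leading polynomial becomes a root $\zeta^{-1}q^b$ of the new one. Reflecting a surface negates its slope and preserves $x(F)$.
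\end{proof}

\subsection{From recurrences to degrees}

\begin{lemma}\label{AR}
Let $A$ be a commutative Noetherian $\kk$--algebra. Let $\RR$ be the ring of operators generated over $A$ by $B_s^{\pm r}$ and $X^\delta$, where $r\ge1$ and $\delta>0$. Let $\LL$ be a finitely generated $\RR$--module, and let $F\in\LL$. Then for all large $\kappa$,
\[
X^{\kappa\delta}\LL\cap\RR F\subset X^\delta\RR F.
\]
\end{lemma}

\begin{proof}
The ring $\RR$ is a skew polynomial ring over $A[B_s^{\pm r}]$. It is Noetherian, and $X^\delta\RR=\RR X^\delta$. The submodules $\{v\in\LL\mid X^{\kappa\delta}v\in\RR F\}$ increase with $\kappa$, so they stabilize. Thus, for large $\kappa$, if $X^{\kappa\delta}v\in\RR F$ then $X^{(\kappa-1)\delta}v\in\RR F$.
\end{proof}

\begin{proposition}\label{degree}
Suppose that $F\colon\Z\to\Q(q^{1/2})$ has an $s$--recurrence whose leading polynomial has exponents at most $\beta$. Suppose also that $d_+[F(n)]=sn^2/4+bn+O(1)$ as $n\to+\infty$ in some residue class modulo $r$. Then $b\le\beta$. In particular, the leading polynomial is not a monomial.
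\end{proposition}

\begin{proof}
Write $B=B_s$. We first eliminate the other residue classes. Choose $\delta>0$ such that all $\delta_j$ in \eqref{srec} are integer multiples of $\delta$. Let $\RR_1$ be generated over $\kk$ by $B^{\pm1}$ and $X^\delta$, and let $\RR_r$ be generated by $B^{\pm r}$ and $X^\delta$. The module $\LL=\RR_1F$ is finitely generated over $\RR_r$.

The operator $\pi(B)$ kills $\LL/X^\delta\LL$. Since $X^\delta B=q^\delta BX^\delta$, the operator $\pi(q^{j\delta}B)$ kills $X^{j\delta}\LL/X^{(j+1)\delta}\LL$. Define
\[
\rho(B^r)=\prod_{\zeta^r=1}\ \prod_{j=0}^{\kappa-1}\pi(\zeta q^{j\delta}B).
\]
Then $\rho$ has coefficients in $\kk$ and exponents at most $r\beta$, and $\rho(B^r)F\in X^{\kappa\delta}\LL$. For large $\kappa$, Lemma~\ref{AR} gives $\rho(B^r)F\in X^\delta\RR_rF$.

Write the given residue class as $n=n_0+rk$, and put $G(k)=q^{-sn^2/4}F(n)$. Then $B^r$ acts on $G$ as the shift $T$ in $k$, and
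\[
d_+[G(k)]=brk+O(1),\qquad d_+[(\rho(T)G)(k)]\le(b-\delta)rk+O(1).
\]
For any sequence $G'$, if $(T-\zeta q^{\alpha})G'$ has degree at most $\gamma k+O(1)$, then induction on $k$ shows that $G'$ has degree at most $\max(\alpha,\gamma)k+O(1)$. Apply this to the linear factors of $\rho$ in turn. We get $br\le\max(r\beta,(b-\delta)r)$, and so $b\le\beta$.
\end{proof}

\section{The degree of a state sum}

\subsection{Profiles}

The sequence $(q;q)_k=\prod_{j=1}^k(1-q^j)$ has no extension to negative $k$ that satisfies its usual recurrence. We therefore introduce a parameter $\eps$, which will be set equal to $1$ at the end. Let $\OO\subset\kk(\eps)$ be the ring of rational functions that are regular at $\eps=1$. In this section sequences take values in $\kk(\eps)$, and recurrences have coefficients in $\OO$. The exponents of a polynomial over $\OO$ are those of its reduction at $\eps=1$, which is required to be nonzero.

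\begin{definition}
A \emph{profile} of a sequence $F$ consists of a finite union $\Delta\subset\R^2$ of closed rational rays from the origin, and a positively homogeneous function $\ell\colon\Delta\to\R\cup\{+\infty\}$ with $\ell(0)=0$. They must have the following properties.
\begin{enumerate}
\item[(P1)] $F$ has a recurrence whose nonzero coefficients are units of $\OO$.
\item[(P2)] For each rational $c\notin\Delta$, $F$ has a recurrence with $c$--initial form $1$.
\item[(P3)] Each ray of $\Delta$ on which $\ell$ is finite contains a nonzero $\gamma\in\Z\times\Q$ for which $F$ has a recurrence with $\gamma$--initial form $\pi(e^\gamma)$. Here $\pi\in\OO[t]$ is monic and has exponents at most $\ell(\gamma)$.
\end{enumerate}
\end{definition}

\begin{example}\label{profiles}
Each profile below is read from the stated recurrence, after multiplying it on the left by a suitable monomial. Points of $\R^2$ are written $(u,p)$.
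\begin{enumerate}
\item Define $f$ by $f(0)=1$ and $f(k+1)=(1-\eps q^{k+1})f(k)$ for all $k\in\Z$. The rays of $\Delta$ are spanned by $(1,1)$, $(-1,0)$ and $(0,-1)$. The corresponding roots are $-\eps q^{1/2}$, $1$ and $(\eps q)^{-1}$. Thus $2\ell=p+\min(p,0)$.
\item Let $g(k)=1/(q;q)_k$ for $k\ge0$, and $g(k)=0$ for $k<0$. Then $(1-q^k)g(k)=g(k-1)$. The rays are spanned by $(1,-1)$, $(-1,0)$ and $(0,1)$, with roots $-q^{-1/2}$, $1$ and $1$. Thus $2\ell=p-\max(p,0)$.
\item Let $H(k)=1$ for $k\ge0$, and $H(k)=0$ for $k<0$. Then $(1-q^k)(H(k)-H(k-1))=0$. Here $\Delta$ is the union of the coordinate axes, and $\ell=\min(p,0)$.
\item Let $I(k)=1/[k]$ for $k\ge1$, and $I(k)=0$ otherwise. Then $(1-q^k)([k+1]I(k+1)-[k]I(k))=0$. Again $\Delta$ is the union of the axes. We have $\ell(1,0)=-1/2$, and we put $\ell=+\infty$ on the other three open rays.
\end{enumerate}
\end{example}

\begin{example}\label{knotprofile}
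Suppose that $K$ satisfies the Recurrence Condition. Call $s\in\Q$ \emph{active} if $J_K$ has no $s$--recurrence with a monomial leading polynomial. There are finitely many active slopes. For each of them choose a surface $F_s$ as in the Recurrence Condition, and put $x_s=x(F_s)$. Since $K$ is nontrivial, $x_s\le0$.

By Lemma~\ref{symmetry}(2), $J_K$ has the following profile. The set $\Delta$ consists of the line $u=0$ and the lines $p=su/2$ with $s$ active. On the line $p=su/2$ we have $2\ell=|u|x_s$. On the line $u=0$ we put $\ell=+\infty$ away from the origin.

The sequence $[n]$ is annihilated by $(B_0-q^{1/2})(B_0-q^{-1/2})$. So the unknot has a profile of the same form, with the single active slope $0$ and with $x_0=1$.
\end{example}

\subsection{Critical points}

Let $F_1,\dots,F_m$ be sequences with profiles $(\Delta_j,\ell_j)$. Let $L=(L_1,\dots,L_m)\colon\Z^{1+d}\to\Z^m$ be a linear map with an integral left inverse, and let $o\in\Z^m$. Let $Q$ and $\lambda$ be a rational quadratic form and a rational linear form on $\Z^{1+d}$. Consider
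\begin{equation}\label{sum}
Z(N)=\sum_{w\in\{N\}\times\Z^d}q^{Q(w)+\lambda(w)}\prod_{j=1}^mF_j(L_jw+o_j).
\end{equation}
We assume that for each $N$ the sum has finitely many nonzero terms, and that this remains true when $o$ is replaced by any other vector. We also assume that $Z(N)\in\OO$.

\begin{definition}
A \emph{critical point of slope $s$} is a pair $(z,p)\in\Q^{1+d}\times\Q^m$ such that the first coordinate of $z$ is $1$ and
\begin{equation}\label{critical}
c_j:=(L_jz,p_j)\in\Delta_j\quad(1\le j\le m),\qquad \nabla Q(z)+L^{T}p=(s/2,0,\dots,0).
\end{equation}
We identify it with $c=(c_1,\dots,c_m)$. Its \emph{exponent} is
\[
E(c)=\lambda(z)+p\cdot o+\sum_j\ell_j(c_j).
\]
A critical point $c'$ of the same slope is \emph{subordinate} to $c$ if $c_j'\in\R_{\ge0}c_j$ for every $j$. In particular, $c$ is subordinate to itself.
\end{definition}

\begin{theorem}[\textbf{Stationary phase}]\label{phase}
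Let $\mathcal C$ be a set of critical points of slope $s$ with finite exponents. Suppose that every critical point of slope $s$ has a member of $\mathcal C$ subordinate to it. Then $Z|_{\eps=1}$ has an $s$--recurrence whose leading polynomial either is a monomial or has exponents at most $E(c)$ for some $c\in\mathcal C$.
\end{theorem}

\subsection{Proof of Theorem~\ref{phase}}

Put $F(k)=\prod_jF_j(k_j)$, a function on $\Z^m$. Define
\[
\Lambda_\R=\{(Lz,p)\mid z=(\nu,\eta)\in\R\times\R^d,\ p\in\R^m,\ \nabla Q(z)+L^Tp=(s\nu/2,0)\}.
\]
We regard $\nu$ and $\theta=\lambda(z)+p\cdot o$ as linear functions on $\Lambda_\R$. Since $L$ is injective, $\Lambda_\R$ has dimension $m$. Since $\nabla Q$ is symmetric, the form $\langle\ ,\ \rangle$ vanishes on $\Lambda_\R$.

Choose $p^0\in\Z^m$ with $L^Tp^0=(1,0,\dots,0)$, and put $\xi=(0,p^0)$. Then $\langle c,\xi\rangle=-\nu(c)$ for $c\in\Lambda_\R$.

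Only finitely many recurrences of the $F_j$ will be used. Fix $D$ so that all of their monomials, each placed in the corresponding variable, lie in $\Gamma=\Z^m\times D^{-1}\Z^m$. Put $\Lambda=\Gamma\cap\Lambda_\R$ and $Y=\Gamma/\Lambda$. The form $\langle\ ,\ \rangle$ identifies $\Lambda_\R$ with the dual of $Y_\R=Y\otimes\R$.

Let $\NN$ be the $\OO$--span of the functions $e^gF$ with $g\in\Gamma$. For $U\subset Y_\R$, let $V(U)$ be the span of those $e^gF$ for which the image of $g$ lies in $U$. Each $V(U)$ is a module over the commutative ring $\OO[\Lambda]$ spanned by the $e^c$ with $c\in\Lambda$.

For $G\in\NN$, let $\Sigma(G)$ be the sum \eqref{sum} with $G$ in place of $F$. These sums are finite by assumption. Use $Q(w+z)=Q(w)+\nabla Q(z)\cdot(w+z/2)$ and shift the summation variables. This gives
\begin{equation}\label{intertwine}
\Sigma(e^cG)=q^{-\theta(c)}B_s^{\nu(c)}\Sigma(G)\quad(c\in\Lambda),\qquad
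\Sigma(e^\xi G)=q^{-p^0\cdot o}X\,\Sigma(G).
\end{equation}

\medskip
\noindent\textbf{Step 1. One relation for each cone.}
For each $j$, divide $\R^2$ into the origin, finitely many rational rays, and strictly convex sectors. Include among the rays those of $\Delta_j$, and those on which the initial form of the recurrence in (P1) is not a monomial. Call a product $\sigma=\prod\sigma_j$ of these closed cones \emph{relevant} if its relative interior $\sigma^\circ$ meets $\Lambda^+=\{c\in\Lambda_\R\mid\nu(c)>0\}$. For each relevant $\sigma$ we construct a relation
\begin{equation}\label{local}
P_\sigma F=\sum_{h\in H_\sigma}a_he^hF,\qquad P_\sigma\in\OO[\Lambda],\quad a_h\in\OO,
\end{equation}
where $H_\sigma\subset\Gamma$ is finite and $\langle c,h\rangle<0$ for $c\in\sigma^\circ\cap\Lambda^+$ and $h\in H_\sigma$.

Suppose that some $\sigma_j$ is a sector, or a ray outside $\Delta_j$. Then (P1) or (P2) gives \eqref{local} with $P_\sigma=1$.

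Otherwise, a rational point of $\sigma^\circ\cap\Lambda_\R$ with $\nu=1$ is a critical point. Choose $c_\sigma\in\mathcal C$ subordinate to it, so that $c_\sigma\in\sigma$. For each $j$ with $(c_\sigma)_j\ne0$, take $\gamma_j$ and $\pi_j$ as in (P3). Choose a positive integer $k$ such that $kc_\sigma\in\Lambda$ and $k(c_\sigma)_j=k_j\gamma_j$ with positive integers $k_j$.

Let $\pi$ be the characteristic polynomial of multiplication by $\prod t_j^{k_j}$ on the free $\OO$--module $\bigotimes_j\OO[t_j]/(\pi_j)$. Its exponents are at most $k\sum_j\ell_j((c_\sigma)_j)$. Put $P_\sigma=\pi(e^{kc_\sigma})$. By the Cayley--Hamilton theorem, $P_\sigma$ is a combination of the $\pi_j(e^{\gamma_j})$ whose coefficients are polynomials in the commuting operators $e^{\gamma_i}$. The $\gamma_i$ pair to zero with every point of $\sigma$. Hence (P3) gives \eqref{local}, and moreover $\langle c_\sigma,h\rangle\le0$ for $h\in H_\sigma$.

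In both cases we add $\xi$ to $H_\sigma$, with coefficient zero, so that $H_\sigma$ is nonempty. This preserves the stated inequalities.

\medskip
\noindent\textbf{Step 2. Iteration.}
Let $\beta$ be the largest of the finitely many numbers $E(c_\sigma)$, or $-\infty$ if there are none. Let $\mathcal S\subset\OO[\Lambda]$ consist of $1$ and all products of elements $\pi(e^c)$, where $c\in\Lambda$, $\nu(c)>0$, and $\pi$ has exponents at most $\nu(c)\beta-\theta(c)$. Every $P_\sigma$ lies in $\mathcal S$.

Let $g$ be a sum of elements of $H_\sigma$, and multiply \eqref{local} on the left by $e^g$. By \eqref{commute},
\[
e^g\pi(e^{kc_\sigma})=\pi\bigl(q^{-k\langle c_\sigma,g\rangle}e^{kc_\sigma}\bigr)e^g.
\]
Since $\langle c_\sigma,g\rangle\le0$, the exponents do not increase. So some element of $\mathcal S$ carries $e^gF$ into $V(g+H_\sigma)$. The same holds trivially when $P_\sigma=1$. The elements of $\mathcal S$ commute and preserve every $V(U)$. By induction, for each $n$ there is a single $\Theta_n\in\mathcal S$ such that
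\begin{equation}\label{lower}
\Theta_nF\in V(\underbrace{H_\sigma+\dots+H_\sigma}_{n})\qquad\text{for every relevant }\sigma.
\end{equation}

\medskip
\noindent\textbf{Step 3. Chambers.}
Choose a finite subset $\mathcal G\subset Y$ that contains a basis, the class of $\xi$, and the classes of all differences of elements of $\bigcup_\sigma H_\sigma$. The hyperplanes dual to its nonzero elements cut the half-space $\{\nu\ge0\}\subset\Lambda_\R$ into finitely many closed pointed chambers $\tau$. Put
\[
\tau^\vee=\{g\in Y_\R\mid\langle c,g\rangle\le0\text{ for all }c\in\tau\},\qquad
\varphi(c)=\min_\sigma\max_{h\in H_\sigma}\langle c,h\rangle.
\]
On each chamber the function $\varphi$ is linear, and a single $\sigma$ attains the minimum throughout the chamber.

By Step 1, $\varphi<0$ where $\nu>0$. By continuity, $\varphi\le0$ where $\nu=0$. Checking the finitely many extremal rays of the chambers, we find $\delta>0$ with $\varphi\le-\delta\nu$ on the whole half-space. If $n\delta\ge\kappa$, then \eqref{lower} gives $\Theta_nF\in V(\kappa\xi+\tau^\vee)$ for every $\tau$. That is,
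\begin{equation}\label{small}
\Theta_nF\in e^{\kappa\xi}W,\qquad W=\bigcap_\tau V(\tau^\vee).
\end{equation}

\begin{claim}\label{finite}
$W$ is contained in a finitely generated submodule of $\NN$ over the ring $A_0$ generated by $\OO[\Lambda]$ and $e^\xi$.
\end{claim}

\begin{proof}
Let $\Pi\subset Y_\R$ be the Minkowski sum of the segments $[0,g]$ with $g\in\mathcal G$. Put $\Pi_n=n\Pi+\R_{\ge0}\xi$. The vertices $v_\tau$ of $\Pi_1$ are lattice points indexed by the chambers, and the tangent cone of $\Pi_1$ at $v_\tau$ is $\tau^\vee$. Lift each $v_\tau$ to $\Gamma$, and let $y_\tau=e^{v_\tau}t$ act on $\NN[t^{\pm1}]$. These operators are invertible. They commute with each other, and with the monomials of $A_0$, up to powers of $q$.

Let $A$ be the skew polynomial ring over $A_0$ in variables $y_\tau$ of degree one with these commutation rules. It is Noetherian. The graded $A$--module
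\[
M=\bigoplus_{n\ge0}V(\Pi_n)t^n
\]
is finitely generated. Indeed, the lattice points of the cone spanned by $(\xi,0)$ and the $(v_\tau,1)$ lie in finitely many translates of the monoid generated by these vectors. The localization $M_{y_\tau}$ lies in $\NN[t^{\pm1}]$, and its part of degree zero is $V(\tau^\vee)$.

For a finitely generated graded $A$--module $M'$, consider the complex
\[
0\to M'\to\bigoplus_\tau M'_{y_\tau}\to\bigoplus_{\tau<\tau'}M'_{y_\tau y_{\tau'}}\to\cdots.
\]
It has finite length. It is an exact functor of $M'$, since the $y_\tau$ are normal elements. We show that its cohomology vanishes in all sufficiently large degrees of the grading. For $M'=A$, the complex splits according to monomials in the $y_\tau$, as in the commutative case. Only monomials all of whose exponents are negative contribute to the cohomology. In general, write $M'$ as a quotient of a finitely generated graded free module. The kernel is finitely generated, so the assertion follows from the long exact sequence by descending induction on the cohomological degree.

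For $M'=M$, the first cohomology is $(\bigcap_\tau M_{y_\tau})/M$. Fix a chamber $\tau_0$ and a large $n_0$. Then $y_{\tau_0}^{n_0}W\subset M$, and so $W\subset V(\Pi_{n_0}-n_0v_{\tau_0})$. This last module is finitely generated over $A_0$.
\end{proof}

\noindent\textbf{Step 4. Summation.}
Let $\RR$ be generated over $\OO$ by $B_s^{\pm1}$ and $X$. By Claim~\ref{finite} and \eqref{intertwine}, there is a finitely generated $\RR$--module $\LL$ of sequences that contains $\Sigma(W)$ and $Z=\Sigma(F)$.

Also by \eqref{intertwine}, $\Sigma(\Theta_nF)=\rho_n(B_s)Z$ for a polynomial $\rho_n$ with exponents at most $\beta$. By \eqref{small}, this sequence lies in $X^\kappa\LL$ whenever $n\delta\ge\kappa$. Lemma~\ref{AR} now gives $\rho_n(B_s)Z\in X\RR Z$ for large $n$. The coefficients of this relation and the values of $Z$ lie in $\OO$, so we may set $\eps=1$. This is the required $s$--recurrence. \qed

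\section{Colored Jones polynomials of satellites and their critical points}\label{computations}

In this section each companion either satisfies the Recurrence Condition or is the unknot. We use the profile and the numbers $x_s$ of Example~\ref{knotprofile}. We write $S$ for the slope of a critical point, and $s$ for an active slope of the companion. Each formula below holds for $N\ge1$ and has the form \eqref{sum}, up to a constant power of $q$. The factors $H$ and $g$ ensure the required finiteness.

\subsection{Connected sums}

We have $J_{K\#K'}(N)=J_K(N)J_{K'}(N)I(N)$. Here $d=0$, and $Q$, $\lambda$ and $o$ vanish. The definitions give the following at once.

\begin{proposition}\label{sumcrit}
Every critical point has $S=s+s'$ and $2E=x_s+x'_{s'}-1$, where $s$ is active for $K$ and $s'$ is active for $K'$. \qed
\end{proposition}

\subsection{Cables}

Let $K_{t,r}$ be the cable with $r\ge2$ strands whose cabling annulus has slope $tr$. The cabling formula \cite{Mor,KT} reads
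\[
J_{K_{t,r}}(N)=q^{tr(N^2-1)/4}\sum_{j\in\Z}H(j)H(N-j-1)\,q^{-t(l^2-1)/4r}J_K(l),\qquad l=r(2j-N)+r+1.
\]

\begin{proposition}\label{cablecrit}
Every critical point satisfies one of the following.
\begin{enumerate}
\item $S=tr$ and $E\le0$.
\item $S=r^2s$ and $2E\le rx_s-(r-1)|rs-t|$, for some active slope $s\ne t/r$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $z=(1,j)$. The three points $c_1,c_2,c_3$ are $(j,p_1)$, $(1-j,p_2)$ and $(u,p_3)$, where $u=r(2j-1)$. Put $v=p_3-tu/2r$. Then
\[
p_1-p_2+2rv=0,\qquad S/2=tr/2+p_2-rv,
\]
\[
E=(r+1)v-p_2+\min(p_1,0)+\min(p_2,0)+\ell_3(u,p_3).
\]

Suppose that $j\notin\{0,1\}$. Then $p_1=p_2=v=0$ and $S=tr$. If $u=0$, then $p_3=0$ and $E=0$. If $u\ne0$, then $t/r$ is active. Since $t\ne0$, the knot $K$ is then nontrivial, and $E\le0$.

Suppose that $j\in\{0,1\}$. Then $u=\pm r$ and $v=\pm(rs-t)/2$ for an active slope $s$. One of $p_1,p_2$ vanishes, and the first equation determines the other. In both cases $S=r^2s$ and $E=v-r|v|+rx_s/2$. This gives (2) if $s\ne t/r$. If $s=t/r$, it gives (1) as before.
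\end{proof}

\subsection{Whitehead doubles}

Let $W^\tau(K)$ be the Whitehead double of $K$ with positive clasp and framing $\tau$. Zheng's formula \cite[(2.7)--(2.9)]{Zh}, also recorded in \cite[Section 3.1]{LLS}, reads as follows in our conventions:
\begin{equation}\label{Zheng}
J_{W^\tau(K)}(N)=q^{N^2-\frac{N+1}2}\sum_{\substack{i,n\ge0\\ i+n<N}}
q^{-N(i+n)-\tau n(n+1)}
\frac{(q;q)_{i+n}\,(q;q)_{N-i-1}}{(q;q)_i\,(q;q)_{N-i-n-1}\,(q;q)_n}\,J_K(2n+1).
\end{equation}
As a check on the signs, for the unknot with $\tau=-1$ and $N=2$ the right side is $[2](q+q^3-q^4)$.

The sum \eqref{Zheng} is the value at $\eps=1$ of a sum \eqref{sum} with
\[
Q=N^2-N(i+n)-\tau n^2,\qquad \lambda=-N/2-\tau n,
\]
and with the six factors
\[
f(i+n),\quad g(i),\quad f(N-i-1),\quad g(N-i-n-1),\quad g(n),\quad J_K(2n+1).
\]
In every nonzero term the arguments of $f$ are nonnegative, so the values of this sum lie in $\OO$.

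For a critical point write $z=(1,i,n)$ and $i'=1-i-n$. Denote the six points $c_j$ by
\[
(i+n,p_1),\quad(i,r_1),\quad(i'+n,p_2),\quad(i',r_2),\quad(n,r_3),\quad(2n,p_0).
\]
Put $h=p_1+r_1$ and $h'=p_2+r_2$. The equations \eqref{critical} become
\begin{equation}\label{Weq}
h-h'=1,\qquad S=2(1+i'+h'),\qquad 2(p_0-\tau n)=1-p_1+r_2-r_3.
\end{equation}
Among the first five points $c_j$, consider those with first coordinate zero. Let $\omega$ be the sum of the absolute values of their second coordinates. By Example~\ref{profiles}, the first five values $\ell_j(c_j)$ add up to $(h+h'+r_3-\omega)/2$. We also have $\lambda(z)+p\cdot o=-1/2-\tau n-h'+p_0$. Using \eqref{Weq}, we obtain
\begin{equation}\label{Wexp}
2E=\chi_0+2\ell_6(2n,p_0),\qquad\text{where }\chi_0=1-p_1+r_2-\omega.
\end{equation}

\begin{proposition}\label{Wcrit}
\begin{enumerate}
\item A critical point with $n=0$ has $S\in\{0,4\}$, and there is a critical point with $2E=-1$ subordinate to it.
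\item A critical point with $m=|n|>0$ has $p_0=sn$ for an active slope $s$. It has $2E=\chi_0+2mx_s$, and it appears in Table~\ref{crit}.
\end{enumerate}
\end{proposition}

\begin{table}[ht]
\caption{Critical points with $n\ne0$. In row III with $n<0$ we have $p_1=-\beta$. In row IV with $n>0$ we have $r_2=\beta-1$.}\label{crit}
\begin{tabular}{ccccccc}
\toprule
&range&$(i,i')$ if $n>0$&$(i,i')$ if $n<0$&$S$&$s-\tau$&$\chi_0$\\
\midrule
I&$m<1$&$(1,-m)$&$(1,m)$&$0$&$0$&$-1$\\
II&$m<1$&$(0,1-m)$&$(0,1+m)$&$4$&$1/2$&$-1$\\
III&$m=1,\ \beta\ge0$&$(1+\beta,-1-\beta)$&$(1,1)$&$-2\beta$&$-\beta/2$&$-1-\beta$\\
IV&$m=1,\ \beta\ge1$&$(0,0)$&$(1-\beta,1+\beta)$&$2+2\beta$&$\beta/2$&$-\beta$\\
V&$1<m\le2$&$(2-m,-1)$&$(1,m)$&$2m-2$&$(m-1)/2m$&$-1$\\
VI&$1<m\le2$&$(0,1-m)$&$(m-1,2)$&$6-2m$&$1/2m$&$-1$\\
VII&$m>2$&$(1-\frac m2,-\frac m2)$&$(\frac m2,1+\frac m2)$&$2$&$1/4$&$-m/2$\\
\bottomrule
\end{tabular}
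\end{table}

\begin{proof}
The profiles of $f$ and $g$ restrict $h$ in terms of $i$, and they restrict $h'$ in terms of $i'$ in the same way. We solve $h-h'=1$ subject to $i+i'=1-n$.

\medskip
\noindent\textbf{Case 1. $n=m>0$.}
We have $h=0$ for $i<-m$, $h=i+m$ for $-m<i<0$, and $h=m$ for $i>0$. At $i=-m$ any $h\le0$ is allowed, and at $i=0$ any $h\ge m$ is allowed.

If $i=-m$, then $i'=1$ and $h=1+m$, which is not allowed. If $i'=0\ne i$, then $h\le m\le h'$, which is impossible. If $i'=-m$, then $i=1$ and $h'=m-1\le0$. This is row I, or row III with $\beta=0$. If $i=0$, then $i'=1-m$. For $m<1$ this is row II, and for $m=1$ it is row IV. For $m>1$ we get $h=2\ge m$, which is row VI.

Otherwise neither $i$ nor $i'$ lies in $\{-m,0\}$. Then $i>i'$, and there are three possibilities. If $i'<-m$, then $i>1$ and $m=1$, which is row III. If $-m<i'<0<i$, then $i'=-1$, which is row V. If both lie in $(-m,0)$, then $i-i'=1$, which is row VII.

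\medskip
\noindent\textbf{Case 2. $n=-m<0$.}
We have $h=0$ for $i<0$, $h=-i$ for $0<i<m$, and $h=-m$ for $i>m$. At $i=0$ any $h\ge0$ is allowed, and at $i=m$ any $h\le-m$ is allowed.

If $i'=0$, then $h=-m<h'$. If $i=m\ne i'$, then $h\le-m\le h'$. Both are impossible. If $i=0$, then $i'=1+m$ and $h=1-m\ge0$. This is row II, or row IV with $\beta=1$. If $i'=m$, then $i=1$. For $m<1$ this is row I, and for $m=1$ it is row III. For $m>1$ we get $h'=-2\le-m$, which is row V.

Otherwise neither $i$ nor $i'$ lies in $\{0,m\}$, and $i<i'$. If $i<0$, then $i'>1+m$ and $m=1$, which is row IV. If $0<i<m<i'$, then $i=m-1$, which is row VI. If both lie in $(0,m)$, then $i'-i=1$, which is row VII.

In Cases 1 and 2 we have $r_3=-\max(n,0)$. The last three columns of the table follow by substitution in \eqref{Weq} and \eqref{Wexp}.

\medskip
\noindent\textbf{Case 3. $n=0$.}
Now $h=0$ unless $i=0$, and $h'=0$ unless $i'=0$. So $(i,i')$ is $(0,1)$ or $(1,0)$.

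In the first case $S=4$ and $r_1=1-p_1\ge1$. Replace $(p_1,r_1,r_3,p_0)$ by $(0,1,0,0)$. In the second case $S=0$ and $p_2=-1-r_2\le-1$. Replace $(p_2,r_2,r_3,p_0)$ by $(-1,0,0,0)$. In both cases the new point satisfies \eqref{Weq} with the same $S$, is subordinate to the old point, and has $2E=-1$.
\end{proof}

\section{Slopes and Euler characteristics for satellites}\label{surfaces}

It is convenient to allow positive rational multiples of surfaces. Euler characteristics and intersection numbers scale accordingly, and denominators are cleared by taking parallel copies.

\subsection{Gluing along tori}\label{gluing}

Suppose that incompressible tori divide a knot exterior into a pattern space and the exteriors of nontrivial companions. Take an essential surface in the pattern space that meets the boundary of the knot exterior. On each companion torus that it meets, attach an essential surface in the companion exterior with the same slope, scaled so that the numbers of curves agree. If the union is one-sided, pass to the frontier of its regular neighborhood.

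The usual innermost disk and outermost arc arguments show that the result is incompressible. No component is a boundary-parallel annulus, since otherwise some piece would contain a boundary-parallel annulus. So the result is essential; this is the construction of \cite[Sections 5 and 6]{BMTM}. Euler characteristics add under the gluing. Discarding closed components does not decrease the Euler characteristic.

\subsection{Seifert fibered pattern spaces}\label{seifert}

The pattern space of a connected sum is the product of a pair of pants and a circle, and the circle is the meridian. For $s,s'\in\Q$ it contains a horizontal surface with slopes $s$ and $s'$ on the companion tori and slope $s+s'$ on the knot. Scaled to have one sheet on each torus, this surface has Euler characteristic $-1$. See \cite{MT,BMTsum}.

The pattern space of $K_{t,r}$ is Seifert fibered over an annulus with one cone point of order $r$. It contains the cabling annulus, which has slope $tr$. For $s\ne t/r$ it also contains a horizontal surface with slope $s$ on the companion torus and slope $r^2s$ on the knot \cite{KT}. Scale this surface to have one sheet on the knot, and hence $r$ sheets on the companion torus. It then meets a regular fiber $r|rs-t|$ times, so its Euler characteristic is
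\[
r|rs-t|\,(1/r-1)=-(r-1)|rs-t|.
\]
All of these surfaces are essential in their pattern spaces.

\subsection{The Whitehead link}

Let $k_1\cup k_2$ be the Whitehead link in which $k_1$ is the pattern with positive clasp and $k_2$ is the axis. Let $(\mu_j,\lambda_j)$ be the preferred meridian and longitude of $k_j$. The exterior of $W^\tau(K)$ is obtained by identifying $\lambda_2$ with $\mu_K$ and $\mu_2$ with $\lambda_K+\tau\mu_K$. Thus the slope $s$ on $K$ is the slope $1/(s-\tau)$ on $k_2$.

Floyd and Hatcher \cite{FH} classified the essential surfaces in two-bridge link exteriors. For the Whitehead link, the slopes are computed in \cite{HS}, and the Euler characteristics are given by the saddle count in \cite{BMTW}. Those papers use the mirror image of our link. We need the following part of the list.

\begin{proposition}[\cite{FH,HS,BMTW}]\label{FHlist}
For all rational values of the parameters in Table~\ref{surf}, there is an essential surface in $E(k_1\cup k_2)$ with the listed data. The surface is scaled to meet $\mu_1$ once, and it meets $\mu_2$ in $\beta$ points. There are also essential surfaces disjoint from $\partial N(k_2)$ with slopes $0$ and $4$ on $k_1$, each with Euler characteristic $-1$ per sheet.
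\end{proposition}

\begin{table}[ht]
\caption{Essential surfaces in the exterior of the Whitehead link.}\label{surf}
\begin{tabular}{ccccc}
\toprule
&range&slope on $k_1$&slope on $k_2$&$\chi$\\
\midrule
II&$0<\beta\le1$&$4$&$2$&$-1$\\
III&$\beta\ge0$&$-2\beta$&$-2/\beta$&$-1-\beta$\\
IV&$\beta\ge1$&$2+2\beta$&$2/\beta$&$-\beta$\\
V&$0<\beta\le1$&$2\beta$&$2+2/\beta$&$-1$\\
VI&$\beta=1,\ |t|\le1$&$3-t$&$3+t$&$-1$\\
VII&$\beta\ge1$&$2$&$4$&$-\beta$\\
\bottomrule
\end{tabular}
\end{table}

Row III with $\beta=0$ is the twice-punctured disk bounded by $k_1$. The last two surfaces in the proposition are a once-punctured torus and the frontier of a neighborhood of a once-punctured Klein bottle.

\section{The Strong Slope inequality for iterated satellites}

\begin{proof}[Proof of Theorem~\ref{closure}]
(1) Fix a residue class on which $a(n)$, $b(n)$ and $c(n)$ are constant, and put $s=4a(n)$. Apply Proposition~\ref{degree} to the $s$--recurrence given by the Recurrence Condition. Its leading polynomial is not a monomial. So there is an essential surface $F$ of slope $s$, and $b(n)\le x(F)/2$.

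\medskip
(2) Mirror images are covered by Lemma~\ref{symmetry}(3). A double with negative clasp is the mirror image of a double with positive clasp of the mirror companion. So it suffices to treat the three formulas of Section~\ref{computations}.

By Theorem~\ref{phase} and Lemma~\ref{symmetry}(1), it is enough to prove the following statement.
\begin{itemize}
\item[$(*)$] For every critical point of slope $S$, there are a subordinate critical point $c$ and an essential surface $F$ of slope $S$ in the exterior of the satellite such that $2E(c)\le x(F)$.
\end{itemize}

\noindent\textbf{Connected sums.}
Glue $F_s$ and $F'_{s'}$ to the horizontal surface of Subsection~\ref{seifert}. The result has slope $s+s'$ and $x(F)\ge x_s+x'_{s'}-1$. By Proposition~\ref{sumcrit}, this proves $(*)$.

\medskip
\noindent\textbf{Cables.}
In case (1) of Proposition~\ref{cablecrit}, use the cabling annulus. In case (2), glue $F_s$, scaled to have $r$ sheets, to the horizontal surface. The result has slope $r^2s$ and $x(F)\ge rx_s-(r-1)|rs-t|$.

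\medskip
\noindent\textbf{Whitehead doubles.}
If $n=0$, use Proposition~\ref{Wcrit}(1) and the surfaces of slopes $0$ and $4$ that miss the companion torus. In row I we have $S=0$ and $2E=-1+2mx_s\le-1$, so the same surface of slope $0$ suffices.

For rows II--VII of Table~\ref{crit}, use the row with the same label in Table~\ref{surf}. Take $\beta=m$ in row II, the given $\beta$ in rows III and IV, $\beta=m-1$ in row V, $t=2m-3$ in row VI, and $\beta=m/2$ in row VII. In each case the surface has slope $S$ on $k_1$, slope $1/(s-\tau)$ on $k_2$, and Euler characteristic $\chi_0$. It meets $\lambda_2=\mu_K$ in $2m$ points. Glue on $F_s$, scaled to have $2m$ sheets. By Subsection~\ref{gluing} we obtain an essential surface $F$ of slope $S$ with
\[
x(F)\ge\chi_0+2mx_s=2E.
\]

\medskip
(3) We verify $(*)$ when the companion is the unknot, so that $s=0$ and $x_0=1$.

For a nontrivial torus knot, Proposition~\ref{cablecrit} gives either $S=tr$ and $E\le0$, or $S=0$ and $2E\le r+|t|-r|t|$. Use the cabling annulus and the fiber surface, respectively.

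Up to mirror image, a nontrivial twist knot other than the trefoil is the double $W^\tau$ of the unknot with $\tau\ge1$ or $\tau\le-2$. By Proposition~\ref{Wcrit}, the pairs $(S,2E)$ that we must realize are $(0,-1)$, $(4,-1)$, and one further pair with $s-\tau=-\tau$. For $\tau\ge1$ this pair comes from row III and equals $(-4\tau,1-2\tau)$. For $\tau\le-2$ it comes from row IV and equals $(2-4\tau,2+2\tau)$. In each case these are the slopes and Euler characteristics of the three essential spanning surfaces in the classification of Hatcher and Thurston \cite{HT}. Replacing the non-orientable ones by the frontiers of their neighborhoods gives the required essential surfaces.
\end{proof}

\end{document}
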